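\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Db}{{\rm D}^b}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\TrPic}{TrPic}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\gld}{gl.dim}
\DeclareMathOperator{\tr}{tr}

\title[Algebras of finite global dimension with two simple modules]{On the derived category of algebras of finite global dimension with two simple modules}
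\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Lambda$ have two simple modules and finite global dimension $d>0$. If a simple module has a self-extension of degree $d$, we show that the derived Picard group of $\Lambda$ is $(\Pic(\Lambda)\rtimes\ZZ)\times\ZZ$. If $\Lambda$ is monomial and $d\ge4$, we show without this hypothesis that the group is $\Pic(\Lambda)\times\ZZ^2$, and for even $d$ we list all tilting complexes.
\end{abstract}

\maketitle

\section{Introduction}

The derived Picard group $\TrPic(\Lambda)$ of an algebra $\Lambda$ consists of the isomorphism classes of two-sided tilting complexes. If $\Lambda$ has finite global dimension, it contains the Picard group $\Pic(\Lambda)$, the shift and the Serre functor $\nu$. We ask what else it contains when $\Lambda$ has two simple modules.

In global dimension one the answer is a case of \cite{MY}. The algebras of global dimension two form a family $\Lambda^{p,q}$ of quasi-hereditary algebras. Dubnov \cite{DUB} proved that their tilting complexes become modules after applying a shift and a power of $\nu$. From this, Volkov \cite{Vol} deduced that $\TrPic(\Lambda^{p,q})\cong(\Pic(\Lambda^{p,q})\rtimes\ZZ)\times\ZZ$, where the first copy of $\ZZ$ is generated by $\nu$ for $p\ne q$ and by Ringel duality for $p=q$. He also found the two-term silting complexes and the derived equivalence class.

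There are many algebras with two simple modules of larger finite global dimension. The Fibonacci algebras of Green and Happel \cite{Gre,Hap} were extended by Liu and Yang \cite{LY} to a family that we denote by $\Lambda^{p_1,\dots,p_d}$, and Orlov \cite{Orl} constructed families with moduli. For $d\ge3$ the algebras $\Lambda^{p_1,\dots,p_d}$ are derived simple \cite{LY}, so exceptional pairs and Ringel duality are no longer available. Apart from the gentle algebra $\Lambda^{1,1,1}$, to which \cite{Opp} applies, we know of no earlier description of their autoequivalences.

Our first result, Theorem \ref{main}, extends Dubnov's theorem and Volkov's decomposition of $\TrPic$ to every algebra with two simple modules and finite global dimension $d$ such that $\Ext^d_\Lambda(S_i,S_i)\ne0$ for a simple module $S_i$. The condition holds for all such algebras with $d=2$, and for all Koszul ones with $d$ even. It cannot be dropped: by Theorem \ref{big}, in global dimension three there can be arbitrarily many independent autoequivalences.

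We then consider monomial algebras, which turn out to be exactly the $\Lambda^{p_1,\dots,p_d}$. For every $d\ge4$, even or odd, we prove that
$$\TrPic(\Lambda)=\Pic(\Lambda)\times\langle\nu\rangle\times\langle[1]\rangle$$
(Theorem \ref{mono}), and we compute $\Pic(\Lambda)$. This formula has counterexamples for each $d\le3$. We also find the two-term silting complexes and the tilting modules for $d\ge3$, and all tilting complexes for even $d\ge4$ (Theorem \ref{even}).

We start from the standard fact, also used in \cite{Vol}, that the two extreme terms of a tilting complex have no common summand. With two simple modules, this makes the set of tilting complexes behave like a tree. We can then imitate the classical argument that the centralizer of a hyperbolic automorphism of a tree preserves its axis \cite{Ser}. For odd $d$ we apply the same argument to an internal grading, which we transfer along equivalences following an idea of Rouquier \cite{Rou}.

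We do not determine $\TrPic(\Lambda^{p_1,p_2,p_3})$, nor all tilting complexes for odd $d$. We also do not know whether the hypothesis of Theorem \ref{main} is automatic for even $d$.

\section{Tilting complexes}

The field $\kk$ is algebraically closed and $D=\Hom_\kk(-,\kk)$. Algebras are finite dimensional and basic, modules are finite dimensional right modules, and paths are composed from left to right. Throughout, $\Lambda$ has two simple modules $S_1,S_2$, with projective covers $P_i=e_i\Lambda$, and has global dimension $d$ with $0<d<\infty$. Its radical is $J$, and $S=\kk e_1\oplus\kk e_2\cong\Lambda/J$.

We represent objects of $\Db_\Lambda$ by radical complexes of projective modules, i.e.\ by complexes $X$ whose differential has image in $XJ$. A complex $X$ generating $\Db_\Lambda$ as a thick subcategory is {\it silting} if $\Hom(X,X[i])=0$ for $i>0$, and {\it tilting} if this holds for $i\ne0$. A {\it tilting module} is a module, of any projective dimension, that is a tilting complex. Such a module is faithful.

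For a basic tilting complex $M$ there is an equivalence $\Db_\Lambda\to\Db_{\End(M)}$ taking $M$ to $\End(M)$, and the algebra $\End(M)$ again has two simple modules and finite global dimension \cite{Ric}. The Serre functor $\nu=-\otimes^{\rm L}_\Lambda D\Lambda$ is central in $\TrPic(\Lambda)$ \cite{Ric2}. An element $F$ of this group lies in $\Pic(\Lambda)\cong\Out(\Lambda)$ if and only if $F\Lambda\cong\Lambda$.

The following notion will be used twice. A {\it space with directions} is a set $\Omega$ with an integer valued metric $\delta$ and, for each $M\in\Omega$, a partition of $\Omega\setminus\{M\}$ into {\it directions at $M$}, subject to one axiom. Write $L|M|N$ if $L$ and $N$ lie in different directions at $M$. The axiom is that $L|M|N$ implies $\delta(L,N)=\delta(L,M)+\delta(M,N)$.

\begin{lemma}\label{line}
Let $\nu$ be an automorphism of a space with directions such that $\cL=\{M:\ \nu^{-1}M|M|\nu M\}$ is nonempty. For $M\in\cL$, let $M^\pm$ be the direction at $M$ containing $\nu^{\pm1}M$.
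\begin{enumerate}
\item If $M\in\cL$, then $\delta(M,\nu^kM)=k\delta(M,\nu M)$ for $k\ge0$. For any $N\in\Omega$ one has $\nu^{\pm k}N\in M^\pm$ for $k\gg0$.
\item One can write $\cL=\{M_i\}_{i\in\ZZ}$ so that $M_i|M_j|M_l$ for $i<j<l$. Automorphisms commuting with $\nu$ act on $\cL$ by translations, and $\nu$ acts by a positive translation.
\end{enumerate}
\end{lemma}
\begin{proof}
The relations $L|M|N$ and $L|N|M$ together would give $\delta(M,N)=0$. Hence
\begin{equation}\label{same}
L|M|N\ \Longrightarrow\ \mbox{$L$ and $M$ lie in the same direction at $N$}.
\end{equation}
If $\nu^{-k}M\in M^-$, then $\nu^{-k}M|M|\nu M$, so $\nu^{-k}M\in(\nu M)^-$ by \eqref{same}, i.e.\ $\nu^{-k-1}M\in M^-$. By induction and symmetry, $\nu^{\pm k}M\in M^\pm$ for $k>0$, and the distance formula follows. If $\nu^kN\notin M^+$, then $\nu^kN=M$ or $\nu^kN|M|\nu^kM$. In both cases
$$\delta(N,M)=\delta(\nu^kN,\nu^kM)\ge k\delta(M,\nu M),$$
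which bounds $k$. The same applies to $\nu^{-1}$, and (1) is proved.

Let $M\ne M'$ belong to $\cL$. By (1) there are $X\in M^-\cap M'^-$ and $Y\in M^+\cap M'^+$. If $M'\notin M^-$, then $X|M|M'$, so $M\in M'^-$. Then $Y|M'|M$, so $M'\in M^+$. In this case we write $M<M'$. Otherwise $M'\notin M^+$, and the symmetric argument gives $M'<M$.

If $M<M'<M''$, then $M|M'|M''$, and $M<M''$ by \eqref{same}. Thus $\cL$ is totally ordered. Its intervals are finite because $\delta$ is additive along them, and $\nu^{-1}M<M<\nu M$. So $\cL\cong\ZZ$ as an ordered set. Automorphisms commuting with $\nu$ preserve $\cL$ and its order.
\end{proof}

Now let $\Omega$ be the set of basic tilting complexes over $\Lambda$ up to isomorphism and shift. Put
$$h(M,N)=\max\{i:\Hom(M,N[i])\ne0\},\qquad\delta(M,N)=h(M,N)+h(N,M).$$

\begin{lemma}\label{dir}
The set $\Omega$ is a space with directions on which $\TrPic(\Lambda)$ acts by automorphisms. Moreover, $L|M|N$ implies $h(L,N)=h(L,M)+h(M,N)$.
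\end{lemma}
\begin{proof}
Passing to $\End(M)$, we may assume that $M=\Lambda$. Let the extreme nonzero terms of $N$ be in degrees $a\le b$, and those of $L$ in degrees $a'\le b'$. Clearly $h(L,N)\le b-a'$. Equality holds if $L^{a'}$ and $N^b$ have a common indecomposable summand: its identity defines a chain map that is not radical, hence not null homotopic. In particular, $h(\Lambda,N)=b$ and $h(N,\Lambda)=-a$. This gives the triangle inequality and $\delta(\Lambda,N)=b-a$. If $a=b$, then $N=\Lambda$ in $\Omega$, so $\delta$ is a metric.

If $a<b$, then $h(N,N)=0$ forces $N^b\in\add P_i$ and $N^a\in\add P_{3-i}$ for some $i$. We divide $\Omega\setminus\{\Lambda\}$ into directions according to $i$. In intrinsic terms, the direction of $N$ at $M$ is given by the simple $\End(M)$-module occurring in the top of $\Hom(M,N[h(M,N)])$, so equivalences preserve directions. Finally, if $L|\Lambda|N$, then $L^{a'}$ shares a summand with $N^b$, and $N^a$ shares one with $L^{b'}$. This proves the additivity of $h$ and of $\delta$.
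\end{proof}

\section{Derived Picard group}

For a tilting complex $N$, the highest and the lowest degrees of nonzero cohomology are $h(\Lambda,N)$ and $-h(N,\nu\Lambda)$. If $N$ is a module, then $\pd N=h(N,\Lambda)$ and $\id N=h(\nu\Lambda,N)$. Passing to $\End(N)$, one sees that
\begin{equation}\label{gl}
h(N,\nu N)=0,\qquad h(\nu N,N)=\gld\End(N).
\end{equation}

\begin{lemma}\label{ext}
There is exactly one pair $(u,v)$ with $\Ext^d_\Lambda(S_u,S_v)\ne0$. One has $\nu^{-1}\Lambda|\Lambda|\nu\Lambda$ if and only if $u=v$.
\end{lemma}
\begin{proof}
The functor $\Ext^d_\Lambda(-,S_i)$ turns monomorphisms into epimorphisms, so it is nonzero if and only if it is nonzero on $D\Lambda$. Thus $\nu\Lambda$ occupies the degrees $[-d,0]$, and $P_i$ occurs in its leftmost term exactly when $\id S_i=d$. By the proof of Lemma \ref{dir}, there is only one such index $v$, and the rightmost term lies in $\add P_{3-v}$. Dually, $\nu^{-1}\Lambda$ occupies the degrees $[0,d]$, there is only one $u$ with $\pd S_u=d$, and the rightmost term of $\nu^{-1}\Lambda$ lies in $\add P_u$. Both assertions follow.
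\end{proof}

The terms of degree zero in these two complexes show that $u=v$ exactly when the left and the right socle of $\Lambda$ correspond to the same vertex. So the condition can be checked without computing resolutions. It holds for Koszul algebras with $d$ even, since the quiver has no loops \cite{Igu} and all its paths of even length are closed.

\begin{theorem}\label{main}
Let $\Lambda$ have two simple modules and finite global dimension $d>0$. Suppose that $\Ext^d_\Lambda(S_i,S_i)\ne0$ for some $i$.
\begin{enumerate}
\item There is an element $\omega$ of infinite order such that
$$\TrPic(\Lambda)=\big(\Pic(\Lambda)\rtimes\langle\omega\rangle\big)\times\langle[1]\rangle.$$
For some divisor $r$ of $d$, one has $\omega^r\in\nu\Pic(\Lambda)$, and $\omega\Lambda$ is a tilting module of projective dimension $d/r$ and injective dimension $d-d/r$.
\item Every tilting complex has the form $\nu^kT[l]$, where $T$ is a tilting module with $\gld\End(T)=\pd T+\id T\ge d$. In particular, every algebra derived equivalent to $\Lambda$ is the endomorphism algebra of a tilting module.
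\end{enumerate}
\end{theorem}
\begin{proof}
By Lemmas \ref{line}--\ref{ext}, the group $\TrPic(\Lambda)$ acts by translations on a line $\cL$ containing $\Lambda$. The kernel of the action is the stabilizer of $\Lambda$, which is $\Pic(\Lambda)\times\langle[1]\rangle$. Choose $\omega$ giving the least positive translation, and shift it so that $h(\Lambda,\omega\Lambda)=0$. For $\theta\in\Pic(\Lambda)$ we have $\theta\omega^{\pm1}\Lambda\cong\omega^{\pm1}\Lambda[l]$, and $l=0$ because $\theta$ preserves the degrees of cohomology. Hence $\omega$ normalizes $\Pic(\Lambda)$, and we get the decomposition.

The functor $\nu$ acts on $\cL$ as $\omega^r$ for some $r\ge1$. Since $h$ is additive along $\cL$, for $k\ge0$ we have
$$h(\Lambda,\omega^k\Lambda)=0,\qquad h(\omega^k\Lambda,\Lambda)=k\,h(\omega\Lambda,\Lambda).$$
Taking $k=r$ gives $\omega^r\Lambda\cong\nu\Lambda$ and $h(\omega\Lambda,\Lambda)=d/r$. Taking $k=r-1$ gives $h(\omega\Lambda,\nu\Lambda)=0$ and $h(\nu\Lambda,\omega\Lambda)=d-d/r$. This proves (1).

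Let $N\in\Omega$. By Lemma \ref{line}(1), its $\nu$-orbit contains an element $T\notin\Lambda^-$ with $\nu^{-1}T\in\Lambda^-$. If $T=\Lambda$, there is nothing to prove. Otherwise $\nu^{-1}T|\Lambda|T$, and \eqref{gl} gives
$$0=h(T,\nu\Lambda)+h(\Lambda,T),\qquad\gld\End(T)=h(T,\Lambda)+h(\nu\Lambda,T).$$
By the first equality, a shift of $T$ is a module. The second is the required formula. Finally, $kd=\delta(\Lambda,\nu^k\Lambda)\le2\delta(\Lambda,T)+k\delta(T,\nu T)$ for all $k>0$, so $\gld\End(T)=\delta(T,\nu T)\ge d$.
\end{proof}

\section{Monomial algebras with two simple modules}

Let $\bp=(p_1,\dots,p_d)$ be a sequence of positive integers. Consider the quiver with vertices $1,2$ and with $p_i$ arrows {\it of index $i$}, which go from $1$ to $2$ for odd $i$ and from $2$ to $1$ for even $i$. Let $V_i$ be their span, and let $x_i$ denote one fixed arrow of index $i$. We define $\Lambda^\bp$ by the relations $V_iV_j=0$ for $i>j$. The paths with increasing indices form a basis. The modules $P_1$ and $P_2$ have Loewy lengths $d+1$ and $d$, and $(\Lambda^\bp)^{\rm op}\cong\Lambda^{p_d,\dots,p_1}$.

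Being quadratic and monomial, $\Lambda=\Lambda^\bp$ is Koszul. Its minimal bimodule resolution has terms $\Lambda\otimes_SW_i\otimes_S\Lambda$, where
$$W_i=\bigoplus_{j_1>\dots>j_i}V_{j_1}\otimes_S\dots\otimes_SV_{j_i}.$$
The differential is the signed sum of the two maps that multiply the first, respectively the last, arrow into the adjacent copy of $\Lambda$. Hence $\gld\Lambda^\bp=d$, and the hypothesis of Theorem \ref{main} holds exactly for even $d$.

\begin{lemma}\label{class}
Every monomial algebra with two simple modules and finite global dimension $d>0$ is isomorphic to some $\Lambda^{p_1,\dots,p_d}$.
\end{lemma}
\begin{proof}
Assign a commuting variable to each arrow. The multigraded Cartan matrix is invertible over the polynomial ring, so its determinant is $1$. The linear terms of the determinant show that there are no loops. The quadratic terms show that, for opposite arrows $a$ and $b$, exactly one of $ab$ and $ba$ is zero.

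For a nonzero path $\pi$, the syzygy of $\pi\Lambda$ is the direct sum of the modules $\pi'\Lambda$, where $\pi'$ runs over the minimal nonzero paths that start at the end of $\pi$ and satisfy $\pi\pi'=0$. So for opposite arrows, $ab=0$ if and only if $\pd a\Lambda>\pd b\Lambda$. Order the arrows by $\pd a\Lambda$ and cut the list into maximal segments of parallel arrows. This exhibits the quadratic relations as those of some $\Lambda^\bp$. A minimal relation $a_1\cdots a_l$ with $l\ge3$ would give
$$\pd a_1\Lambda>\pd a_2\cdots a_l\Lambda>\pd a_{l-1}\Lambda>\pd a_1\Lambda,$$
so there are no other relations.
\end{proof}

Let $M_j$ be the span of the nonzero paths parallel to $x_j$ whose first index is at most $j$ and whose last index is at least $j$. Put
$$G_\bp=\Big(\prod_j\GL(V_j)\Big)\big/\{(t,t^{-1},t,\dots):t\in\kk^*\}.$$

\begin{lemma}\label{pic}
Every automorphism of $\Lambda^\bp$ fixes $e_1$ and $e_2$ after composition with an inner one. The automorphisms fixing $e_1$ and $e_2$ are given by arbitrary linear maps $V_j\to M_j$ whose components $V_j\to V_j$ are invertible. In particular, $\Pic(\Lambda^\bp)=U\rtimes G_\bp$ with $U$ unipotent.
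\end{lemma}
\begin{proof}
The first assertion holds because $P_1$ and $P_2$ have different Loewy lengths. Since $M_iM_j=0$ for $i>j$, the maps in the statement define automorphisms.

Conversely, let $\theta$ fix $e_1$ and $e_2$, and put $V=\bigoplus V_i$. If $v\ne0$ is a combination of parallel arrows, then $\dim vV$ determines the least index occurring in $v$, and $\dim Vv$ determines the greatest. So the linear part of $\theta$ preserves each $V_j$.

Suppose that, for some $j$, a path outside $M_j$ occurs in $\theta(V_j)$, and let $\ell\ge2$ be the least length of such a path over all $j$. For $x\in V_{j+1}$ and $y\in V_j$, the component of length $\ell+1$ of $\theta(x)\theta(y)=0$ is $\theta(x)_1\theta(y)_\ell+\theta(x)_\ell\theta(y)_1$, where subscripts indicate lengths. Paths in the first summand begin with index $j+1$, and paths in the second end with index $j$. So both summands vanish. Hence no path in $\theta(y)_\ell$ has first index greater than $j$, and no path in $\theta(x)_\ell$ has last index less than $j+1$. As $j$ is arbitrary, this is a contradiction.

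Taking linear parts now gives a split surjection $\Out(\Lambda^\bp)\to G_\bp$ with unipotent kernel.
\end{proof}

\section{Two-term silting complexes and derived equivalences}

In this section $\Lambda=\Lambda^\bp$ and $d\ge3$. Let $K$ and $K'$ be the Kronecker subalgebras generated by $S$ and by the arrows of odd, respectively even, index. Both are also quotients of $\Lambda$. Let $n=p_1+p_3+\cdots$ be the number of arrows of $K$. Two-term complexes are placed in degrees $-1$ and $0$.

We recall the standard description of the basic silting complexes $P_2^a\to P_1^b$ over $K$ (see, for example, \cite[Section 5]{Vol}). Let $T_0=K,T_1,T_2,\dots$ be the sums of two consecutive indecomposable preprojective modules. Then such a complex either is the resolution of some $T_i$ with $i\ge1$, or has preinjective $H^0$ and satisfies $a>(n-1)b$.

\begin{lemma}\label{two}
The basic two-term silting complexes over $\Lambda$ are $\Lambda$, $\Lambda[1]$, the complexes $T\otimes_K\Lambda$ with $T=(P_2^a\to P_1^b)$ basic silting over $K$, and the complexes $T\otimes_{K'}\Lambda$ with $T=(P_1^a\to P_2^b)$ basic silting over $K'$.
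\end{lemma}
\begin{proof}
We treat $K$; for $K'$ one interchanges the vertices. As a $K$-bimodule,
$$\Lambda=K\oplus\bigoplus_\pi K\pi\otimes_\kk\pi K,$$
where $\pi$ runs over the nonzero paths whose first and last arrows are not in $K$. The modules $D(K\pi)$ and $\pi K$ are indecomposable, with dimension vectors $(c,1)$ and $(1,c')$ such that $c+c'\le n$. For $T$ as in the statement, adjunction gives
$$\Hom(T\otimes_K\Lambda,T\otimes_K\Lambda[1])=\bigoplus_\pi D\Hom_K\big(H^0T,D(K\pi)\big)\otimes\Hom(T,\pi K[1]).$$
The first factor vanishes if $c=0$, and the second if $c'=0$. Otherwise $0<c,c'<n$, so both modules are regular. Then the first factor vanishes for preinjective $H^0T$, and the second for preprojective $T$. Thus $T\otimes_K\Lambda$ is silting.

Conversely, the two terms of a two-term silting complex $N$ have no common summand. So if $N\ne\Lambda,\Lambda[1]$, it has one of the two shapes above, say $P_2^a\to P_1^b$. Maps between projective $K$-modules lift to $\Lambda$, so $T=N\otimes_\Lambda K$ is silting. Two-term presilting complexes are determined by their classes in the Grothendieck group \cite[Theorem 5.5]{AIR}. Hence $N\cong T\otimes_K\Lambda$.
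\end{proof}

\begin{lemma}\label{pd}
A tilting $\Lambda$-module $N$ has either $\pd N\le1$ and $\id N=d$, or $\id N\le1$ and $\pd N=d$.
\end{lemma}
\begin{proof}
All tensor products in this proof are over $S$. A {\it relation of index $j$} of a module $X$ is a sum $\xi=\xi_j+\xi_{j+2}+\cdots$, with $\xi_i\in X\otimes V_i$, whose image in $X$ is zero. Call it {\it essential} if $\xi_j\notin XV_{>j}\otimes V_j$. Let $\kappa(X)$ be the greatest index of an essential relation, or $0$ if there is none.

Symmetrically, a relation $\eta=\eta_l+\eta_{l-2}+\cdots$ of $DX$, with $\eta_i\in V_i\otimes DX$, is essential if $\eta_l\notin V_l\otimes V_{<l}DX$. Let $\kappa'(X)$ be the least index of such a relation, or $d+1$ if there is none. We prove three statements.

(a) {\it If $\kappa(X)\le1$, then $\pd X\le1$. Dually, if $\kappa'(X)\ge d$, then $\id X\le1$.} The complex $X\otimes W_\bullet$ computes $\Tor^\Lambda(X,S)$. A $2$-cycle is a sum of elements $\xi\otimes x$, where $x$ is an arrow and $\xi$ is a relation whose index $j$ exceeds that of $x$. Since $j\ge2$, the relation is not essential. So $\xi_j\otimes x$ is a boundary and $\xi-\xi_j$ is a relation of greater index. By induction, $\Tor_2^\Lambda(X,S)=0$.

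(b) {\it If $j=\kappa(X)>l=\kappa'(Y)$, then $\Ext_\Lambda^{j-l+1}(X,Y)\ne0$.} The complex $X\otimes W_\bullet\otimes DY$ computes $D\Ext_\Lambda(X,Y)$. For essential relations $\xi$ and $\eta$ of indices $j$ and $l$, the element $\xi\otimes x_{j-1}\otimes\dots\otimes x_{l+1}\otimes\eta$ is a cycle. It has nonzero projection to
$$(X/XV_{>j})\otimes V_j\otimes V_{j-1}\otimes\dots\otimes V_l\otimes(DY/V_{<l}DY),$$
whereas all boundaries project to zero.

(c) {\it If $\kappa(X)\le j\le\kappa'(X)$ with $1<j<d$, then $X$ is not faithful.} Regard the parallel arrows $x_{j-1}$ and $x_{j+1}$ as linear maps $Xe\to Xe'$. Since $j+1>\kappa(X)$ and $j-1<\kappa'(X)$,
$$\ker x_{j+1}=XV_{>j+1}e\subset\ker x_{j-1},\qquad Xx_{j-1}=\{y\in Xe':yV_{<j-1}=0\}\supset Xx_{j+1}.$$
Comparing ranks, we get $Xx_{j-1}=Xx_{j+1}$. Thus $Xx_{j-1}x_j=Xx_{j+1}x_j=0$, although $x_{j-1}x_j\ne0$.

For a tilting module $N$, (b) gives $\kappa(N)\le\kappa'(N)$, and then (c) gives $\kappa'(N)=1$ or $\kappa(N)=d$. In the first case $\pd N\le1$ by (a), and $\Ext^d_\Lambda(S,N)\ne0$ by (b), because $\kappa(S)=d$. The second case is dual.
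\end{proof}

\begin{corollary}\label{mods}
The basic tilting $\Lambda$-modules are the modules $C_i=T_i\otimes_K\Lambda$ $(i\ge0)$ and the duals $\overline C_i$ of the corresponding modules over $\Lambda^{\rm op}\cong\Lambda^{p_d,\dots,p_1}$. Here $C_0=\Lambda$ and $\overline C_0=D\Lambda$.
\end{corollary}
\begin{proof}
By Lemma \ref{pd} and duality, it suffices to find the tilting modules of projective dimension one. Comparing Loewy lengths shows that the resolution of such a module has the shape $P_2^a\to P_1^b$. The differential embeds $(\kk x_2\cdots x_d)^a$ into $(V_1x_2\cdots x_d)^b$, so $a\le p_1b\le(n-1)b$. By Lemma \ref{two}, the module is some $C_i$.

Conversely, each $D(K\pi)$ has dimension vector $(c,1)$ with $c\ge p_1$, so it is not preprojective. Hence $\Tor^K_1(T_i,K\pi)=D\Ext^1_K(T_i,D(K\pi))=0$. The silting complex $T_i\otimes^{\rm L}_K\Lambda$ is therefore a module, and so it is tilting.
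\end{proof}

\begin{theorem}\label{even}
Let $d\ge4$ be even. Up to shifts and powers of $\nu$, the basic tilting complexes over $\Lambda=\Lambda^\bp$ are $\Lambda$, $C_i$ and $\overline C_i$ $(i\ge1)$. The derived equivalence class of $\Lambda$ consists of $\Lambda$ and the algebras $\End(C_i)$ and $\End(\overline C_i)$. Each of its members not isomorphic to $\Lambda$ has global dimension $d+1$.
\end{theorem}
\begin{proof}
Combine Theorem \ref{main}(2), Lemma \ref{pd} and Corollary \ref{mods}.
\end{proof}

\section{Derived Picard groups of monomial algebras}

In the next three lemmas $\Lambda=\Lambda^\bp$ and $d=2m+1\ge5$. We use two gradings. For the grading $\rho$, the arrows of even index have degree one. For the grading $\lambda$, the arrows of index $m+1$ have degree one. All other arrows have degree zero.

By \cite{Yek}, which builds on work of Huisgen-Zimmermann, Saor\'in and Rouquier, $\TrPic(\Lambda)$ is a locally algebraic group whose identity component is the identity component $\Pic^0(\Lambda)$ of $\Out(\Lambda)$. Thus $\Pic^0(\Lambda)$ is normal, and conjugations are algebraic automorphisms of it. In particular, replacing $F$ by $F\theta$ with $\theta\in\Pic^0(\Lambda)$ does not change the objects $F^k\Lambda$. We also use the action of $\TrPic(\Lambda)$ on Hochschild cohomology \cite{Ric2}. The top Hochschild cohomology of $\Lambda^\bp$ already served as a derived invariant in \cite{LY}.

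\begin{lemma}\label{grad}
For any $F\in\TrPic(\Lambda)$ there is $\theta\in\Pic^0(\Lambda)$ such that, for each of the gradings $\rho$ and $\lambda$, the element $F\theta$ is given by a complex of graded bimodules.
\end{lemma}
\begin{proof}
Let $\TT\subset G_\bp$ be the torus of elements acting on each $V_i$ by a scalar $\varepsilon_i$. In additive notation, its character lattice has the basis $\gamma_i=\varepsilon_i+\varepsilon_{i+1}$ ($1\le i<d$). By Lemma \ref{pic}, $\TT$ is a maximal torus of the solvable radical of $\Pic^0(\Lambda)$. Such tori are conjugate, so we may assume that $F$ normalizes $\TT$. The induced automorphism $\phi$ of the character lattice preserves the weights of $\HH^d(\Lambda)$ and their multiplicities.

The space $\HH^d(\Lambda)$ is a quotient of $\Hom_\kk(W_d,e_1\Lambda e_2)$. Put $w=\dim W_d=p_1\cdots p_d$. The paths from $1$ to $2$ with a given set of indices $I$ contribute the weight $-\sum_{i\notin I}\varepsilon_i$ with multiplicity $w\prod_{i\in I}p_i$. The sets $I$ that occur are the complements of disjoint unions of pairs $\{i,i+1\}$. Since $V_dJ=JV_1=0$, coboundaries occur only for $I=\{i\}$ with $i=1,d$, where they have dimension $w/p_i$. The remaining multiplicity $wp_i-w/p_i$ is zero or is not divisible by $w$.

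Consider the weights whose multiplicity is a positive multiple of $w$. Their negatives form a $\phi$-stable set. It consists of all sums of distinct $\gamma_i$ with no two indices consecutive, except for
$$\gamma_1+\gamma_3+\dots+\gamma_{d-2}\quad\mbox{and}\quad\gamma_2+\gamma_4+\dots+\gamma_{d-1}.$$
This set generates the free commutative monoid on the $\gamma_i$, so $\phi$ permutes the $\gamma_i$. If $d\ge7$, the sums of two terms show that the permutation is the identity or the reversal. If $d=5$, the only sum of two terms is $\gamma_1+\gamma_4$. In both cases $\phi$ preserves $\{\gamma_m,\gamma_{m+1}\}$. As a cocharacter of $\TT$, the grading $\rho$ takes the value $1$ on all $\gamma_i$, and $\lambda$ takes the value $1$ on $\gamma_m,\gamma_{m+1}$ and $0$ on the others. So $F$ commutes with $\rho(t)$ and $\lambda(t)$ for all $t\in\kk^*$.

Let $X$ be the radical complex of projective bimodules representing $F$. The pairs $(t,g)$, where $g$ is an automorphism of the complex $X$ that is $\rho(t)$-semilinear on both sides, form a linear algebraic group. We have just shown that it maps onto $\kk^*$. Hence it has a cocharacter lifting $t\mapsto t^l$ for some $l>0$, which grades $X$ compatibly with $l\rho$. Split $X$ according to the degrees modulo $l$, shift the gradings of the summands, and divide all degrees by $l$. The result is a grading compatible with $\rho$. The same argument applies to $\lambda$.
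\end{proof}

\begin{lemma}\label{cyc}
There are $\omega\in\TrPic(\Lambda)$ and $r\ge1$ such that $\omega^r\Lambda$ is a shift of $\nu\Lambda$ and every $F\Lambda$ with $F\in\TrPic(\Lambda)$ is a shift of some $\omega^k\Lambda$.
\end{lemma}
\begin{proof}
We use the grading $\rho$, so that $\Lambda_0=K$. The top component $\Lambda_m$ is a sum of copies of $R\otimes_\kk L$, where $DR$ and $L$ are $K$-modules with dimension vectors $(p_1,1)$ and $(1,p_d)$. The Euler form of $K$ is $\chi(y,z)=y_1z_1+y_2z_2-ny_1z_2$, and $n>p_1+p_d$.

Let $\mathcal G$ be the group of graded two-sided tilting complexes. It acts on the graded derived category, and $\nu$ is central in it. Let $\Omega'$ be the $\mathcal G$-orbit of $\Lambda$, taken up to isomorphism, shift and shift of the grading. For graded complexes $M$ and $N$, let $-h'(M,N)$ be the lowest internal degree of $\bigoplus_i\Hom(M,N[i])$. Put $\delta'(M,N)=h'(M,N)+h'(N,M)$. We turn $\Omega'$ into a space with directions. By transitivity, it suffices to work at $\Lambda$.

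Let the generators of the terms of a graded radical complex $N$ have least degree $a(N)$ and greatest degree $b(N)$. The corresponding summands $N_-$ and $N_+$ of $N\otimes_\Lambda K$ are nonzero in $\Db_K$. The complex $\Hom_\Lambda(N',N)$ vanishes in internal degrees below $a(N)-b(N')$, and in this degree it equals $\Hom_K(N'_+,N_-)$. Therefore $h'(\Lambda,N)=-a(N)$, $h'(N,\Lambda)=b(N)$ and
\begin{equation}\label{ineq}
h'(N',N)\le h'(N',\Lambda)+h'(\Lambda,N),
\end{equation}
with equality if and only if $\RHom_K(N'_+,N_-)\ne0$.

{\it The function $\delta'$ is a metric.} It remains to consider $F\in\mathcal G$ with $\delta'(\Lambda,F\Lambda)=0$. After a shift of the grading, $FP_i=X_i\otimes_K\Lambda$ with $X_i\in\Db_K$, and
$$\RHom_K(X_j,X_i\otimes_K\Lambda_l)\cong e_i\Lambda_le_j\quad\mbox{for all $i,j,l$}.$$
For $l=0$, this says that the $X_i$ are indecomposable and that $g:[e_iK]\mapsto[X_i]$ is an isometry of $\chi$. For $l=m$, it shows that the linear forms $\chi(g(-),L)$ and $\chi(-,L)$ are proportional. So $[L]$ is an eigenvector of $g$.

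Now $g$ preserves the nonzero skew part of $\chi$, so $\det g=1$. It also preserves the symmetric part, which is anisotropic over $\mathbb Q$ because $n\ge3$. Such a map with a rational eigenvector is $\pm1$. Hence $X_i$ is a shift of an indecomposable module with the dimension vector of $e_iK$, i.e.\ a shift of $e_iK$. The two shifts agree because $\Hom(X_2,X_1)\ne0$. Thus $F\Lambda=\Lambda$ in $\Omega'$.

{\it Directions.} Let $N\ne\Lambda$ in $\Omega'$. Since $h'(N,N)=0$, \eqref{ineq} gives $\RHom_K(N_+,N_-)=0$. As $K$ is hereditary, $N_\pm$ are sums of shifts of modules. By nondegeneracy of $\chi$, the dimension vectors of the modules occurring in $N_-$ span a single line $\sigma(N)$, and those occurring in $N_+$ span its left orthogonal. If $\sigma(N)\ne\sigma(N')$, then \eqref{ineq} is an equality for both orders of $N$ and $N'$. So we can take the fibres of $\sigma$ as directions at $\Lambda$. The line $\sigma(N)$ is spanned by the dimension vector of the lowest internal component of $\bigoplus_i\Hom(\Lambda,N[i])$. Hence the definition is intrinsic and extends $\mathcal G$-equivariantly to $\Omega'$.

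{\it The relation $\nu^{-1}\Lambda|\Lambda|\nu\Lambda$.} We have $(\nu\Lambda)_-\cong D(\Lambda_m)$, so $\sigma(\nu\Lambda)$ is spanned by $[DR]$. For $N=\nu^{-1}\Lambda$, we have $\RHom_\Lambda(N,\Lambda)\cong D\Lambda$ as graded left modules. The lowest components give $\RHom_K(N_+,K)\cong D(\Lambda_m)$. So $N_+$ is a sum of copies of $\nu_K^{-1}L$, where $\nu_K$ is the Serre functor of $K$. Since
$$\chi(\nu_K^{-1}L,DR)=\chi(DR,L)=p_1+p_d-np_1p_d<0,$$
we get $\sigma(\nu^{-1}\Lambda)\ne\sigma(\nu\Lambda)$.

By Lemma \ref{line}, $\mathcal G$ acts by translations on a line containing $\Lambda$. Take $\omega\in\mathcal G$ giving the least positive translation, forget the gradings, and apply Lemma \ref{grad}.
\end{proof}

\begin{lemma}\label{root}
In Lemma \ref{cyc} one has $r=1$.
\end{lemma}
\begin{proof}
By Lemma \ref{grad}, we may assume that $\omega$ is graded with respect to $\lambda$. Put $p=p_{m+1}$, and let $C=C_0+sC_1$ be the matrix of Hilbert series of the spaces $e_i\Lambda e_j$. Counting paths gives $C=A(1+psE)A'$, where $A,A'$ are products of integral elementary matrices and $E$ is an off-diagonal matrix unit. So $\det C=1$, and the entries of $C_1$ have greatest common divisor $p$.

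Write $\mu=C_{12}-C_{21}=\mu_0+\mu_1s$. The map $\pi\mapsto x_1\pi x_d$ embeds the nonzero paths from $2$ to $1$ into those from $1$ to $2$ and preserves degrees. Its image misses $x_1$, $x_d$ and all paths with index set $\{1,\dots,d-2\}$ or $\{3,\dots,d\}$. Hence
\begin{equation}\label{mu}
\mu_0\ge2,\qquad\mu_1\ge2p.
\end{equation}

Let a bar denote the substitution $s\mapsto s^{-1}$. On graded dimension vectors, written as rows, $\nu$ acts by $\Phi=C^{-1}\overline C{}^{\,T}$. Since $C^{-1}\overline C$ is unipotent,
$$\tr\Phi=2-\tr\big(C^{-1}(\overline C-\overline C{}^{\,T})\big)=2-\mu\overline\mu.$$
Let $\Psi\in\GL_2(\ZZ[s^{\pm1}])$ be the matrix of $\omega$. Automorphisms of $\Lambda$ fix the vertices, so $\nu^{-1}\omega^r$ takes each $P_i$ to itself up to a shift and a shift of the grading. These shifts do not depend on $i$, because the graded space $\Hom(P_2,P_1)$ is preserved. Thus $\Psi^r=\pm s^k\Phi$ for some $k$.

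If $z$ is the ratio of the eigenvalues of $\Psi$, then $z+z^{-1}\in\ZZ[s^{\pm1}]$. The element $z^r+z^{-r}=(\tr\Phi)^2-2$ has top degree $2$ in $s$ and is a polynomial of degree $r$ in $z+z^{-1}$. So $r\le2$.

Suppose that $r=2$. Then $\det\Psi=\pm s^k$, and
$$(\tr\Psi)^2=\tr\Psi^2+2\det\Psi=\pm s^k\big(\mu_0\mu_1(s+s^{-1})+\mu_0^2+\mu_1^2-c\big)$$
with $c\in\{0,4\}$. It follows that $\tr\Psi=as^i(1\pm s)$ for an integer $a$ with $a^2=\mu_0\mu_1$, and that $(\mu_0\pm\mu_1)^2=c$ for one of the signs. In particular $\mu_0\ge\mu_1-2$. By \eqref{mu} we get $\mu_0\ge\max(2,2p-2)\ge p$, and so $a^2\ge2p^2$.

On the other hand, the Cayley--Hamilton theorem gives $\Psi^2\equiv-\det\Psi$ modulo $a$. Thus $\Phi\equiv\pm1$ and $\overline C{}^{\,T}\equiv\pm C$. The coefficient of $s$ shows that $a$ divides $C_1$, and hence $p$. This contradicts $a^2\ge2p^2$.
\end{proof}

\begin{theorem}\label{mono}
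Let $\Lambda$ be a monomial algebra with two simple modules and finite global dimension $d\ge4$, so that $\Lambda\cong\Lambda^\bp$. Then
$$\TrPic(\Lambda)=\Pic(\Lambda)\times\langle\nu\rangle\times\langle[1]\rangle\cong(U\rtimes G_\bp)\times\ZZ\times\ZZ.$$
\end{theorem}
\begin{proof}
Let $d$ be even. In Theorem \ref{main}(1) we have $\pd\omega\Lambda>0$ and $\pd\omega\Lambda+\id\omega\Lambda=d$. Lemma \ref{pd} forces $r=1$, so we may take $\omega=\nu$.

Let $d$ be odd. By Lemmas \ref{cyc} and \ref{root}, the group is generated by $\Pic(\Lambda)$ and the central elements $\nu$ and $[1]$. On the Grothendieck group, $\Pic(\Lambda)\times\langle[1]\rangle$ acts by $\pm1$, while $\nu$ has determinant $1$ and trace $2-(\mu_0+\mu_1)^2<-2$. So no nonzero power of $\nu$ lies in $\Pic(\Lambda)\times\langle[1]\rangle$.
\end{proof}

\section{Algebras of global dimension three}

The bound $d\ge4$ in Theorem \ref{mono} is optimal. For $d=1$ and $p_1\ge2$ the reflection functor is an additional autoequivalence \cite{MY}, and for $d=2$ and $p_1=p_2$ so is Ringel duality \cite{Vol}.

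For $d=3$, take $\Lambda=\Lambda^{1,1,1}$. This is the trivial extension $K\ltimes(R\otimes_\kk L)$, where $DR$ and $L$ are nonisomorphic simple regular $K$-modules. We have $\End(T_1)\cong K$, and $\Hom_K(T_1,-)$ takes $DR$ and $L$ to another such pair. So the tilting module $T_1\otimes_K\Lambda$ has endomorphism algebra $\Lambda$, and the resulting autoequivalence sends $P_2$ to $P_1$. But the Cartan matrix $\left(\begin{smallmatrix}2&3\\1&2\end{smallmatrix}\right)$ is symmetric modulo $2$, so $\nu$, $[1]$ and $\Pic(\Lambda)$ act trivially on the Grothendieck group modulo $2$.

To see that Theorem \ref{main} needs its hypothesis, we use algebras from the families of \cite{Orl}. Take two arrows from $1$ to $2$, spanning a space $V$, and arrows $b_1,\dots,b_t$ from $2$ to $1$. Choose pairwise linearly independent vectors $a_1,c_1,\dots,a_t,c_t\in V$, and define $\Gamma_t$ by the relations $a_ib_i=b_ic_i=0$.

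\begin{theorem}\label{big}
For every $t\ge1$, the algebra $\Gamma=\Gamma_t$ has global dimension $3$, and $\TrPic(\Gamma)$ has a subgroup $\ZZ^t$ that meets $\Pic(\Gamma)\times\langle[1]\rangle$ trivially. In particular, the decomposition of Theorem \ref{main}(1) fails for $t\ge2$.
\end{theorem}
\begin{proof}
Since $c_i$ and $a_j$ span $V$, we have $b_iVb_j=0$. So $\Gamma$ is the direct sum of $S$, $V$ and the spaces with bases $b_i,\,c_ib_i,\,b_ia_i,\,c_ib_ia_i$. Left multiplications give exact sequences
$$0\to P_2\xrightarrow{c_i}P_1\xrightarrow{b_i}P_2\xrightarrow{a_i}P_1\to E_i\to0,$$
where $E_i$ has the basis $e_1,\,c_i,\,c_ib_i,\,c_ib_ia_i$. In particular $\pd b_i\Gamma=1$. The radical of $P_2$ is $\bigoplus b_i\Gamma$, and $S_1\cong b_i\Gamma/S_2$. Hence $\pd S_2=2$ and $\pd S_1=3$.

Applying $\Hom_\Gamma(-,\Gamma)$ to the resolution of $E_i$ gives, by symmetry, a resolution of $\Gamma e_2/\Gamma c_i\cong DE_i$. Thus $\nu E_i\cong E_i[3]$. For a module $X$, the complex $\RHom(E_i,X)$ is
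$$Xe_1\xrightarrow{a_i}Xe_2\xrightarrow{b_i}Xe_1\xrightarrow{c_i}Xe_2.$$
For $X=E_i$ all three maps have rank one, so the cohomology is $\kk\oplus\kk[-3]$. The outer maps are bijective for $X=E_j$ with $j\ne i$. They are also bijective for $X=B=P_1/v\Gamma$, where $v\in V$ is not proportional to any $a_j$ or $c_j$.

So the $E_i$ are pairwise orthogonal $3$-spherical objects, all orthogonal to $B$. By \cite{ST}, their twists are commuting elements $F_i\in\TrPic(\Gamma)$, with $F_iE_i\cong E_i[-2]$, $F_iE_j\cong E_j$ for $j\ne i$, and $F_iB\cong B$. Suppose that $\prod F_i^{k_i}=\theta[l]$ with $\theta\in\Pic(\Gamma)$. Evaluating on $B$ gives $l=0$, and then evaluating on $E_i$ gives $k_i=0$.
\end{proof}

\end{document}
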